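\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\mcal}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\mbb}[1]{\ensuremath{\mathbb{#1}}}
\newcommand{\gf}[1]{\ensuremath{\mathrm{GF}(#1)}}
\newcommand{\mso}{\ensuremath{\mathit{MS}_{0}}}
\newcommand{\msn}{\ensuremath{\mathit{MS}_{\mathbb{N}}}}
\newcommand{\ent}{\mathbf{H}}

\title[Arithmetic and the ``missing axiom'']
{No amount of arithmetic recovers the ``missing axiom'' of matroid theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that no monadic second-order sentence characterises the
representable matroids, or those representable over a given infinite
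field, even if the sentence may use the rank function and impose
arbitrary conditions on ranks and cardinalities.
This establishes a strong form of a conjecture by Mayhew, Newman, and
Whittle.
The same holds for every class lying between the gammoids and the almost
entropic matroids, and so for the algebraic matroids.
A sentence that is correct on matroids with at most $n$ elements needs
$\Omega(\sqrt{\log n})$ quantifiers.
\end{abstract}

\maketitle

\section{Introduction}

Whitney's axioms \cite{Whi35} describe how linear dependence behaves,
but not every structure that obeys them comes from a matrix.
One might hope for a further axiom that picks out the
\emph{representable} matroids, meaning those that come from a matrix over
some field.
Whether there is such an axiom depends on the language in which it must
be written.

V\'{a}mos \cite{Vam78} ruled out a first-order axiom for matroids that
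may be infinite.
For finite matroids, Mayhew, Newman, and Whittle \cite{MNW14} proposed
the language of the rank axioms.
In it one may quantify over elements and subsets, form Boolean
combinations of subsets, and add and compare ranks and cardinalities.
They conjectured that representability cannot be finitely axiomatised in
this language \cite[Conjecture~1.2]{MNW14}.
They proved this for sentences that consist of set quantifiers of one
kind, then element quantifiers of one kind, and then a quantifier-free
formula.
In \cite{MNW18} they allowed arbitrary quantification, but in a weaker
language, \mso, which has an independence predicate in place of ranks and
cardinalities.
Funk, Matthews, and Mayhew \cite{FMM25} extended the method of
\cite{MNW18} to sentences that count modulo fixed integers.
That method depends on a sentence being able to recognise only finitely
many types of matroid on one side of a sum or amalgam.
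This fails once the sizes of two sets can be compared, and to our
knowledge the conjecture has remained open.

We prove it for a much stronger language, which we call \msn.
Quantification over subsets is unrestricted, and \emph{every} relation on
the non-negative integers, computable or not, may be applied to ranks and
cardinalities.
The languages of \cite{FMM25,MNW14,MNW18} are all fragments of \msn.
We say that a sentence \emph{characterises} a class if the matroids that
satisfy it are exactly the members of the class.

\begin{theorem}
\label{fields}
Let \mcal{F} be a collection of fields that contains an infinite field,
or contains arbitrarily large finite fields.
No sentence in \msn\ characterises the matroids that are representable
over at least one field in \mcal{F}.
\end{theorem}

Theorem~\ref{fields} contains the conjecture, as well as the main
theorems of \cite{MNW14} and \cite{MNW18}.
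If \mcal{F} does not satisfy the hypothesis, then up to isomorphism it
consists of finitely many finite fields.
In that case a characterising sentence is supplied by Rota's Conjecture,
a proof of which was announced by Geelen, Gerards, and Whittle
\cite{GGW14}.
None of our proofs use Rota's Conjecture.

Our second theorem is more general, and gives an explicit bound.
A matroid is \emph{almost entropic} if its rank function is a limit of
scaled entropy functions (see Section~\ref{entropy}).
We call a matroid \emph{exotic} if it is neither almost entropic nor
representable over any division ring.

\begin{theorem}
\label{main}
Let $k$ be a positive integer, and let $\psi$ be a sentence in \msn\ with
at most $k$ quantifiers.
If $\psi$ is satisfied by every gammoid with at most $2^{100k^{2}}$
elements, then it is satisfied by an exotic matroid with at most
$2^{100k^{2}}$ elements.
In particular, no class that contains every gammoid and no exotic matroid
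is characterised by a sentence in \msn.
\end{theorem}

Both theorems rest on two lemmas.
Let $N$ be a positive integer.
An \emph{$N$-family} is a collection of matroids $M_{x}$, all on the same
ground set $E$, indexed by the strings $x\in\{0,1\}^{N}$.
A string is \emph{even} or \emph{odd} according to its number of ones.
We say that the family is \emph{$k$-opaque} if there are integers
$m\geq 2$, $d\geq 1$, and $w\geq 1$ with the following properties.
\begin{enumerate}[label=\textup{(O\arabic*)}]
\item There is a partition of $E$ into at most $m$ classes, each of size
at most $d$, such that every permutation of $E$ taking each class to
itself is an automorphism of every $M_{x}$.
\item Given any $2^{k}$ pairwise disjoint (possibly empty) subsets of
$E$, there is a set $I$ of at most $w$ coordinates such that the rank in
$M_{x}$ of every union of these subsets depends only on the entries of
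$x$ in $I$.
\item $4w(2\ell)^{k}\leq\sqrt{N}$, where
$\ell=2^{k}m\lceil\log_{2}(d+1)\rceil$.
\end{enumerate}
Informally, a quantifier has few essentially different sets to choose
from, and $k$ chosen sets reveal little of $x$.

\begin{lemma}
\label{parity}
Let $(M_{x})$ be a $k$-opaque family.
There is no sentence in \msn\ with at most $k$ quantifiers that is
satisfied by $M_{x}$ exactly when $x$ is even.
\end{lemma}

\begin{lemma}
\label{family}
For every positive integer $k$, there is a $k$-opaque family $(M_{x})$ on
at most $2^{100k^{2}}$ elements such that $M_{x}$ is a gammoid when $x$
is even, and is exotic when $x$ is odd.
\end{lemma}

With these lemmas in hand, the theorems are short deductions.

\begin{proof}[Proof of \textup{Theorem~\ref{main}}]
Take the family from Lemma~\ref{family}.
By hypothesis, $M_{x}$ satisfies $\psi$ whenever $x$ is even.
By Lemma~\ref{parity}, it also satisfies $\psi$ for some odd $x$, and
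this $M_{x}$ is exotic.
\end{proof}

\begin{proof}[Proof of \textup{Theorem~\ref{fields}}]
Every gammoid is a minor of a transversal matroid \cite{IP73}, and every
transversal matroid is representable over all sufficiently large fields,
including all infinite fields \cite{PW70}.
So each gammoid is representable over some field in \mcal{F}.
No exotic matroid is, and Theorem~\ref{main} applies.
\end{proof}

To prove Lemma~\ref{parity} we regard a sentence as a Boolean circuit of
bounded depth, in the manner of Ajtai \cite{Ajt83} and Furst, Saxe, and
Sipser \cite{FSS84}.
Ordinarily each set quantifier would produce a gate with $2^{|E|}$
inputs, and the circuit would be too large for known lower bounds to
apply.
Property (O1) shrinks it enough for the polynomial method of Razborov
\cite{Raz87} and Smolensky \cite{Smo87} to work.

The geometry behind Lemma~\ref{family} is as follows.
We take a line, $B$, and one hyperplane for each vertex of a graph.
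In any representation, each hyperplane meets $B$ in a point, although
this point is not an element of the matroid.
For each edge of the graph, the presence or absence of one
circuit-hyperplane records whether the two corresponding points are
equal.
Equality is transitive, so representability imposes a connectivity
condition on the recorded edges.
The same mechanism is at work in the V\'{a}mos matroid, and in the
matroids that were built in \cite{MNW14} from Kinser's inequalities
\cite{Kin11}.
The new feature is that all the hyperplanes are assembled from a very
small number of classes of interchangeable elements.

A related line of work shows that certain cones of rank functions on a
fixed number of variables are not polyhedral.
This is due to Mat\'{u}\v{s} \cite{Mat07} for entropy functions, and very
recently to Sun \cite{Sun26} for subspace arrangements.
Such results suggest another route to the conjecture in \cite{MNW14},
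since on matroids with a fixed number of classes of interchangeable
elements, a sentence that uses only addition defines a semilinear set of
parameters.
We do not use them, and that route does not extend to \msn, where every
condition on a bounded list of integers is allowed.

Our results have three further consequences.
The second strengthens \cite[Corollary~1.5]{MNW18}.

\begin{corollary}
\label{classes}
None of the following classes is characterised by a sentence in \msn:
the gammoids; the matroids algebraic over a given field; the matroids
algebraic over at least one field; the matroids representable over at
least one division ring; the entropic matroids; and the almost entropic
matroids.
\end{corollary}

\begin{corollary}
\label{finite}
Let $k$ be a positive integer.
If the prime power $q$ is sufficiently large, then no sentence in \msn\
with at most $k$ quantifiers characterises the \gf{q}-representable
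matroids.
\end{corollary}

\begin{corollary}
\label{paving}
If a sentence in \msn\ is satisfied by every paving gammoid, then it is
satisfied by a paving matroid that is not representable over any division
ring.
\end{corollary}

We leave two questions open.
For $n\geq 2^{100}$, Theorem~\ref{main} shows that more than
$\lfloor\frac{1}{10}\sqrt{\log_{2}n}\rfloor$ quantifiers are needed to
characterise representability among matroids with at most $n$ elements.
Proposition~\ref{upper} shows that $\lceil\log_{2}n\rceil$ quantifiers
suffice, and we have not closed this gap.
Nor do we know whether representability can be characterised by
\emph{infinitely} many sentences with a common bound on their numbers of
quantifiers.

Section~\ref{logic} defines \msn, and Section~\ref{firstlemma} proves
Lemma~\ref{parity}.
In Section~\ref{gammoids} we construct our matroids and show that some of
them are gammoids; in Section~\ref{entropy} we show that others are
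exotic.
Section~\ref{secondlemma} contains the proofs of Lemma~\ref{family} and
the corollaries.
All matroids are finite, and our terminology follows Oxley \cite{Oxl11}.

\section{Monadic second-order logic with arithmetic}
\label{logic}

Let \mbb{N} be the set of non-negative integers.
The variables of \msn\ are $X_{1},X_{2},\ldots$, and they range over
subsets of the ground set.
Terms and formulas are built by the following rules.
\begin{enumerate}[label=(\arabic*)]
\item A \emph{set term} is formed from variables and the constants
$\emptyset$ and $E$ by union, intersection, and complementation.
\item A \emph{numerical term} is an expression $|T|$ or $r(T)$, where $T$
is a set term.
\item If $P$ is any subset of $\mbb{N}^{j}$, and $p_{1},\ldots,p_{j}$ are
numerical terms, then $P(p_{1},\ldots,p_{j})$ is an \emph{atomic
formula}.
\item A \emph{formula} is built from atomic formulas by finitely many
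uses of $\neg$, $\land$, $\lor$, $\exists X_{i}$, and $\forall X_{i}$.
\end{enumerate}
A \emph{sentence} is a formula without free variables.
In a matroid $M$, we read $E$ as the ground set and $r$ as the rank
function.
The atomic formula $P(p_{1},\ldots,p_{j})$ holds when the tuple of values
of its terms lies in $P$.
Connectives and quantifiers have their usual meanings.

The atomic formulas $X\subseteq Y$, $\mathrm{Sing}(X)$, and
$\mathrm{Ind}(X)$ of \mso\ become $|X\cap\overline{Y}|=0$, $|X|=1$, and
$r(X)=|X|$.
Element variables can be replaced by set variables that are required to
be singletons.
Any equation, inequality, or congruence between sums of ranks,
cardinalities, and constants is an atomic formula.
Thus \msn\ contains the languages mentioned in the introduction.
It can also say, for example, that $r(X)r(Y)=|Z|$, or that $r(X)$ is
prime.
There are no integer variables, but a variable ranging over
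$\{0,\ldots,|E|\}$ can be simulated by the cardinality of a set.

The \emph{number of quantifiers} in a formula is the number of
occurrences of $\exists$ and $\forall$.
By renaming variables, moving quantifiers to the front, and adding
vacuous ones, we can rewrite any sentence with at most $k$ quantifiers as
\begin{equation}
\label{prenex}
Q_{1}X_{1}\cdots Q_{k}X_{k}\ \theta,
\end{equation}
where each $Q_{i}$ is $\exists$ or $\forall$, and $\theta$ is
quantifier-free.

Subsets $Y_{1},\ldots,Y_{j}$ of $E$ divide $E$ into $2^{j}$ possibly
empty \emph{regions}, namely the intersections $Z_{1}\cap\cdots\cap Z_{j}$
in which each $Z_{i}$ is $Y_{i}$ or $E-Y_{i}$.
When the variables take these values, every set term denotes a union of
regions.

\begin{proposition}
\label{upper}
Let \mcal{M} be a class of matroids closed under isomorphism, and let
$n\geq 2$ be an integer.
Some sentence in \msn\ with $\lceil\log_{2}n\rceil$ quantifiers is
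satisfied by a matroid on at most $n$ elements if and only if that
matroid is in \mcal{M}.
\end{proposition}

\begin{proof}
Let $k=\lceil\log_{2}n\rceil$.
In a matroid with at most $n$ elements, we can choose $k$ subsets so that
each region has at most one element.
For any such choice, the sizes of the regions and the ranks of their
unions determine the matroid up to isomorphism.
So a single atomic formula, $\theta$, can state that each region has at
most one element and that the matroid so determined is in \mcal{M}.
The required sentence is $\exists X_{1}\cdots\exists X_{k}\ \theta$.
\end{proof}

\section{Proof of Lemma~\ref{parity}}
\label{firstlemma}

We first approximate a sentence by a polynomial of low degree, using the
construction of Razborov \cite{Raz87} and Smolensky \cite{Smo87}.
Throughout this section, polynomials have coefficients in \gf{3}, and we
regard $\{0,1\}$ as a subset of \gf{3}.

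\begin{lemma}
\label{approx}
Let $(M_{x})$ be a $k$-opaque $N$-family, with $m$, $d$, $w$, and $\ell$
as in the definition.
Let $\psi$ be a sentence with at most $k$ quantifiers.
Define $f(x)$ to be $1$ if $M_{x}$ satisfies $\psi$, and $0$ otherwise.
There is a polynomial of degree at most $w(2\ell)^{k}$ that agrees with
$f$ on at least three quarters of the strings in $\{0,1\}^{N}$.
\end{lemma}

\begin{proof}
We may take $\psi$ to be as in \eqref{prenex}.
Let $Y=(Y_{1},\ldots,Y_{j})$ be a tuple of subsets of $E$, where
$0\leq j\leq k$.
Define $f_{Y}(x)$ to be $1$ if
$Q_{j+1}X_{j+1}\cdots Q_{k}X_{k}\ \theta$ holds in $M_{x}$ when
$X_{1},\ldots,X_{j}$ take the values $Y_{1},\ldots,Y_{j}$, and to be $0$
otherwise.
Let $\Phi_{j}$ be the set of functions $f_{Y}$ that arise from
$j$-tuples.
Then $\Phi_{0}=\{f\}$.
For $j<k$, each member of $\Phi_{j}$ is the disjunction or the
conjunction of some members of $\Phi_{j+1}$.

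Suppose that $Y$ and $Y'$ are $j$-tuples, and that each class in (O1)
meets corresponding regions of $Y$ and $Y'$ in equally many elements.
Then some permutation of $E$ takes each class to itself and takes $Y$ to
$Y'$.
This is an automorphism of every $M_{x}$, so $f_{Y}=f_{Y'}$.
Hence $|\Phi_{j}|\leq (d+1)^{m2^{j}}$, which is at most $2^{\ell/2}$ when
$j<k$.
Since $m\geq 2$, we have $\ell\geq 2^{k+1}\geq 4$, and therefore
\begin{equation}
\label{gates}
|\Phi_{0}|+\cdots+|\Phi_{k-1}|\leq k2^{\ell/2}\leq 2^{\ell}.
\end{equation}

\begin{claim}
\label{levels}
For each $j\in\{0,\ldots,k\}$, there is a set
$Z_{j}\subseteq\{0,1\}^{N}$ of size at most
$2^{N}3^{-\ell}\sum_{i=j}^{k-1}|\Phi_{i}|$ such that every member of
$\Phi_{j}$ agrees outside $Z_{j}$ with a polynomial of degree at most
$w(2\ell)^{k-j}$.
\end{claim}

\begin{proof}
We use downward induction on $j$.
If $Y$ is a $k$-tuple, then $f_{Y}(x)$ is determined by the sizes of the
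regions of $Y$ and the ranks in $M_{x}$ of their unions.
By (O2), it depends on at most $w$ entries of $x$, so it equals a
polynomial of degree at most $w$.
Thus we can take $Z_{k}=\emptyset$.

Now let $j<k$, and let $\phi$ be in $\Phi_{j}$.
Suppose first that $\phi$ is the disjunction of
$\phi_{1},\ldots,\phi_{p}\in\Phi_{j+1}$.
Let $P_{1},\ldots,P_{p}$ be polynomials of degree at most
$w(2\ell)^{k-j-1}$ that agree with these functions outside $Z_{j+1}$.
Choose coefficients $c_{h,i}\in\gf{3}$ independently and uniformly at
random, and set
\[
P=1-\prod_{h=1}^{\ell}
\Bigl(1-\Bigl(\sum_{i=1}^{p}c_{h,i}P_{i}\Bigr)^{2}\Bigr).
\]
The degree of $P$ is at most $w(2\ell)^{k-j}$.
Fix $x\notin Z_{j+1}$.
If $\phi(x)=0$, then $P(x)=0$.
If $\phi(x)=1$, then the $\ell$ inner sums are independent and uniformly
distributed, and $P(x)=1$ unless they all vanish.
So $P(x)\ne\phi(x)$ with probability at most $3^{-\ell}$.
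Hence, for some choice of coefficients, $P$ disagrees with $\phi$ on at
most $2^{N}3^{-\ell}$ strings outside $Z_{j+1}$.

If $\phi$ is a conjunction, then we apply the same argument to $1-\phi$,
which is the disjunction of the functions $1-\phi_{i}$.
We obtain $Z_{j}$ by adding to $Z_{j+1}$ the exceptional strings for each
$\phi\in\Phi_{j}$.
\end{proof}

Claim~\ref{levels} and \eqref{gates} give
$|Z_{0}|\leq (2/3)^{\ell}2^{N}<2^{N}/4$, and the lemma follows.
\end{proof}

The next result is due to Smolensky \cite{Smo87}.
We include the proof in order to fix the constants.

\begin{proposition}
\label{smolensky}
Let $N\geq 256$, and let $P$ be a polynomial of degree at most
$\Delta=\sqrt{N}/4$.
Let $G$ be the set of strings $x\in\{0,1\}^{N}$ such that either $x$ is
even and $P(x)=1$, or $x$ is odd and $P(x)=0$.
Then $|G|<\frac{3}{4}2^{N}$.
\end{proposition}

\begin{proof}
Put $y_{i}=1+x_{i}$, so that $y_{i}\in\{1,-1\}$ and $y_{i}^{2}=1$.
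On $G$, the product of all the $y_{i}$ is equal to $2P-1$, which has
degree at most $\Delta$ in the new variables.
The monomials $\prod_{i\in J}y_{i}$ span the space of functions from $G$
to \gf{3}.
On $G$ we have $\prod_{i\in J}y_{i}=(2P-1)\prod_{i\notin J}y_{i}$, and if
$|J|>(N+\Delta)/2$, then the right side has degree less than
$(N+\Delta)/2$.
So the monomials with $|J|\leq (N+\Delta)/2$ already span this space,
whose dimension is $|G|$.
Every binomial coefficient $\binom{N}{j}$ is at most $2^{N}/\sqrt{N}$, so
\[
|G|\leq\sum_{j\leq (N+\Delta)/2}\binom{N}{j}
\leq 2^{N}\Bigl(\frac{1}{2}+\frac{\Delta/2+1}{\sqrt{N}}\Bigr)
\leq\frac{11}{16}2^{N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textup{Lemma~\ref{parity}}]
Property (O3) implies that $N\geq 256$ and
$w(2\ell)^{k}\leq\sqrt{N}/4$.
If the sentence existed, then the polynomial from Lemma~\ref{approx}
would contradict Proposition~\ref{smolensky}.
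\end{proof}

\section{Gammoids}
\label{gammoids}

Let $D$ be a directed graph and let $R$ be a set of its vertices.
A set $X$ of vertices is \emph{linked into} $R$ if there are $|X|$
vertex-disjoint directed paths that start in $X$ and end in $R$.
Paths with a single vertex are allowed.
The sets linked into $R$ are the independent sets of a matroid, and the
restrictions of such matroids are the \emph{gammoids}
\cite[Section~2.4]{Oxl11}.
We will use Rado's Theorem \cite{Rad42}: a finite family $(A_{e})$ of
subsets of a matroid has an independent system of distinct
representatives if and only if $r(\bigcup_{e\in Y}A_{e})\geq |Y|$ for
every set $Y$ of indices.

Let $s,t\geq 2$ be integers.
We refer to members of $\mbb{Z}_{s}^{t}$ as \emph{words}, and call two
words \emph{adjacent} if they differ in exactly one position.
Fix a set \mcal{C} of words such that the adjacency graph, $\Gamma$, on
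\mcal{C} has no triangles.
Fix also a word $o\in\mcal{C}$, and put
\[
d=|\mcal{C}|+6\quad\text{and}\quad\rho=(t-1)d+2.
\]

The ground set $E$ of our matroids is the disjoint union of the following
sets: a set $E_{i,\sigma}$ of size $d$, for each $i\in\{1,\ldots,t\}$ and
$\sigma\in\mbb{Z}_{s}$; a set $B$ of size two; and sets $L_{1}$ and
$L_{2}$ of size three.
Let $L=L_{1}\cup L_{2}$ and $S=B\cup L$.
For each $a\in\mcal{C}$, define
\[
W_{a}=
\begin{cases}
E_{1,a_{1}}\cup\cdots\cup E_{t,a_{t}}&\text{if}\ a\ne o,\\
E_{1,a_{1}}\cup\cdots\cup E_{t,a_{t}}\cup L&\text{if}\ a=o.
\end{cases}
\]
For each edge $ab$ of $\Gamma$, define $V_{ab}=W_{a}\cap W_{b}$ and
$H_{ab}=V_{ab}\cup B$.
Then $|V_{ab}|=\rho-2$ and $|H_{ab}|=\rho$.

Distinct words that all agree in $t-1$ positions are pairwise adjacent.
As $\Gamma$ has no triangles, any set $A\subseteq\mcal{C}$ that has at
least two members and is not an edge satisfies
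\begin{equation}
\label{small}
\Bigl|\bigcap_{a\in A}W_{a}\Bigr|\leq (t-2)d=\rho-2-d.
\end{equation}
In particular, distinct edges $ab$ and $a'b'$ satisfy
\begin{equation}
\label{apart}
|H_{ab}\cap H_{a'b'}|\leq\rho-d\leq\rho-2.
\end{equation}

Let $F$ be a set of edges of $\Gamma$.
Define $\mcal{B}(F)$ to be the collection of $\rho$-element sets
$X\subseteq E$ such that
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item $X$ contains none of $B\cup L_{1}$, $B\cup L_{2}$, and
$L_{1}\cup L_{2}$;
\item $X\nsubseteq W_{a}$, for every $a\in\mcal{C}$; and
\item $X\ne H_{ab}$, for every $ab\in F$.
\end{enumerate}
This collection is non-empty, since it includes every $\rho$-element
subset of $E-S$ that meets both $E_{1,0}$ and $E_{1,1}$.
We say that $F$ is \emph{closed} if it contains every edge of $\Gamma$
whose ends lie in the same component of the graph $(\mcal{C},F)$.

\begin{lemma}
\label{closed}
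If $F$ is closed, then $\mcal{B}(F)$ is the collection of bases of a
gammoid on $E$.
A subset of $S$ is independent in this gammoid if and only if it
satisfies \textup{(B1)}.
\end{lemma}

\begin{proof}
Let $R$ be a set of size $\rho$ that contains \mcal{C} and is disjoint
from $E$.
Then $|R-\mcal{C}|\geq 8$.
For $a\in R-\mcal{C}$, put $W_{a}=\emptyset$.
A \emph{block} is the vertex set of a component of the graph $(R,F)$.
Thus each member of $R-\mcal{C}$ forms a block on its own.
Because $F$ is closed, an edge of $\Gamma$ is in $F$ if and only if its
ends lie in the same block.

We construct a directed graph, $D$.
Its vertices are the members of $E\cup R$, six further vertices $p$, $q$,
$u_{1}$, $v_{1}$, $u_{2}$, and $v_{2}$, and a vertex $z_{P}$ for each
block $P$.
Its arcs run
\begin{enumerate}[label=(\roman*)]
\item from each $e\in E-S$ to each $a\in R$ such that $e\notin W_{a}$;
\item from each element of $B$ to $p$ and $q$;
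\item from each element of $L_{j}$ to $q$, $u_{j}$, and $v_{j}$, for
$j=1,2$;
\item from each of $u_{1}$, $v_{1}$, $u_{2}$, and $v_{2}$ to each member
of $R-\{o\}$;
\item from $p$ to every $z_{P}$, and from $q$ to every $z_{P}$ such that
$o\notin P$; and
\item from each $z_{P}$ to each member of $P$.
\end{enumerate}
No arc enters $E$ and no arc leaves $R$.
For $e\in E$ and $a\in R$, there is a directed path from $e$ to $a$ if
and only if $e\notin W_{a}$.
Let $G$ be the matroid whose independent sets are the sets of vertices
linked into $R$.
We will show that $G|E$ is the required gammoid.

\begin{claim}
\label{special}
A subset $X_{0}$ of $S$ is linked into $R$ if and only if it satisfies
\textup{(B1)}.
\end{claim}

\begin{proof}
The five elements of $B\cup L_{j}$ have only four out-neighbours between
them, and the six elements of $L$ have only five.
So (B1) is necessary.
If it holds, then $X_{0}$ contains at most one of $B$, $L_{1}$, and
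$L_{2}$.
We can therefore match $X_{0}$ along arcs into
$\{p,q,u_{1},v_{1},u_{2},v_{2}\}$, using $q$ only for a set that is
entirely contained in $X_{0}$.
These six vertices are linked into $R-\mcal{C}$.
\end{proof}

\begin{claim}
\label{pairs}
Let $ab$ be an edge of $\Gamma$, and let $e$ and $f$ be distinct elements
of $S$.
If $\{e,f\}$ is not linked into $\{a,b\}$, then either $\{e,f\}=B$ and
$ab\in F$, or $\{e,f\}\subseteq L$ and $o\in\{a,b\}$.
\end{claim}

\begin{proof}
Let $P$ and $P'$ be the blocks containing $a$ and $b$, respectively.
We exhibit two disjoint paths in each of the other cases.
If $\{e,f\}=B$ and $ab\notin F$, then $P\ne P'$, so by symmetry we may
assume that $o\notin P'$.
We use $(e,p,z_{P},a)$ and $(f,q,z_{P'},b)$.
If $e\in B$ and $f\in L_{j}$, then we may assume that $b\ne o$, and we
use $(e,p,z_{P},a)$ and $(f,u_{j},b)$.
If $e\in L_{i}$, $f\in L_{j}$, and $o\notin\{a,b\}$, then we use
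$(e,u_{i},a)$ and $(f,v_{j},b)$.
\end{proof}

Let $X$ be a $\rho$-element subset of $E$.
Suppose that $X$ is linked into $R$.
Then (B1) holds by Claim~\ref{special}.
Every member of $R$ is the end of one of the linking paths, so (B2)
holds.
If $X=H_{ab}$ with $ab\in F$, then the paths that end at $a$ and $b$ must
both start in $B$.
They then both pass through $z_{P}$, where $P$ is the block containing
$a$ and $b$.
This is impossible, so (B3) holds.

Conversely, suppose that $X\in\mcal{B}(F)$.
Let $X_{0}=X\cap S$ and $X_{1}=X-S$.
Then $X_{0}$ is independent in $G$, by Claim~\ref{special}.
To link $X$ into $R$, it suffices to choose distinct out-neighbours for
the elements of $X_{1}$ so that they form an independent set of
$G/X_{0}$.
We verify Rado's condition.

Let $Y$ be a non-empty subset of $X_{1}$, and let
$A=\{a\in\mcal{C}\colon Y\subseteq W_{a}\}$.
The set of out-neighbours of elements of $Y$ is $R-A$.
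Let $\lambda$ be the largest size of a subset of $X_{0}$ that is linked
into $A$.
A path that ends in $A$ avoids $R-A$, so
$r_{G}(X_{0}\cup(R-A))\geq\rho-|A|+\lambda$.
Hence it is enough to prove that
\begin{equation}
\label{rado}
|X_{0}|+|Y|+|A|\leq\rho+\lambda.
\end{equation}
Note that $|X_{0}|+|Y|\leq\rho$, with equality only when
$X=X_{0}\cup Y$.
This settles the case $A=\emptyset$.

Suppose that $A=\{a\}$.
If \eqref{rado} fails, then $X=X_{0}\cup Y$ and $\lambda=0$.
The latter equation means that $X_{0}\subseteq W_{a}$.
Therefore $X\subseteq W_{a}$, contrary to (B2).

Suppose that $A$ is an edge, $ab$, and that \eqref{rado} fails.
Then $\lambda\leq 1$.
As $Y\subseteq V_{ab}$, we have $|Y|+|A|\leq\rho$, and so
$|X_{0}|>\lambda$.
Every element of $S$ has a path to $a$ or $b$, so $\lambda=1$.
It follows that $|X_{0}|\geq 2$ and $X=X_{0}\cup Y$.
No two elements of $X_{0}$ are linked into $A$, so Claim~\ref{pairs}
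leaves two possibilities.
If $X_{0}=B$ and $ab\in F$, then $X=H_{ab}$, contrary to (B3).
If $X_{0}\subseteq L$ and $o\in A$, then $X\subseteq W_{o}$, contrary to
(B2).

In the remaining case, \eqref{small} applies to $A$, and
\[
|X_{0}|+|Y|+|A|\leq 8+(\rho-2-d)+(d-6)=\rho.
\]
This proves \eqref{rado}.
So the $\rho$-element independent sets of $G|E$ are exactly the members
of $\mcal{B}(F)$.
Since $\mcal{B}(F)$ is non-empty and $G$ has rank $\rho$, these sets are
the bases of $G|E$.
\end{proof}

If $H$ is a circuit-hyperplane of a matroid, then adding $H$ to the
collection of bases produces another matroid
\cite[Proposition~1.5.14]{Oxl11}.
This operation, \emph{relaxation}, changes the rank of no set other than
$H$.

\begin{proposition}
\label{ranks}
For every set $F$ of edges of $\Gamma$, the collection $\mcal{B}(F)$ is
the set of bases of a matroid, $M(F)$, on $E$.
Its rank function has the following properties.
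\begin{enumerate}[label=\textup{(\roman*)}]
\item $r(H_{ab})$ is $\rho-1$ if $ab\in F$, and is $\rho$ if
$ab\notin F$.
The rank of a set that is not of the form $H_{ab}$ does not depend on
$F$.
\item $r(B)=2$, $r(L_{j})=3$, $r(B\cup L_{j})=4$, $r(L)=5$, and $r(S)=6$,
for $j=1,2$.
\item If $ab$ is an edge of $\Gamma$, then $r(V_{ab})=\rho-2$,
$r(W_{a})=\rho-1$, and $r(W_{a}\cup W_{b})=r(W_{a}\cup B)=\rho$.
These equations remain true if we remove $L$ from $W_{a}$ and $W_{b}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set of all edges is closed, so Lemma~\ref{closed} provides $M(F)$ in
that case.
Suppose that $M(F)$ exists and $ab\in F$.
Consider a set obtained from $H_{ab}$ by exchanging one of its elements
for an element of $E-H_{ab}$.
It has at most one element of $L$, so it satisfies (B1).
It meets $B$, so it satisfies (B2).
It satisfies (B3) by \eqref{apart}.
Thus every such set is a basis, while $H_{ab}$ is not.
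This means that $H_{ab}$ is a circuit-hyperplane.
Relaxing it produces $M(F-\{ab\})$.
By induction, $M(F)$ exists for all $F$, and (i) holds.

Statement (ii) follows from (i) and the second assertion of
Lemma~\ref{closed}.
For (iii), let $i$ be the position in which $a$ and $b$ differ.
Choose $e\in E_{i,a_{i}}$, $f\in E_{i,b_{i}}$, and $e'\in B$.
Both $V_{ab}\cup\{e,f\}$ and $V_{ab}\cup\{e,e'\}$ are bases that avoid
$L$, whereas $W_{a}$ contains no basis.
All the equations follow.
\end{proof}

\section{Almost entropic matroids}
\label{entropy}

We keep the notation of Section~\ref{gammoids}, and consider what happens
when $F$ is not closed.
The obstruction is easiest to see for linear representations, where the
set $L$ is not needed.
Given a representation over a division ring, we write $\langle X\rangle$
for the subspace spanned by the vectors that represent $X$.

\begin{proposition}
\label{linear}
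The matroid $M(F)\backslash L$ is paving.
If it is representable over a division ring, then $F$ is closed.
\end{proposition}

\begin{proof}
The sets $W_{a}-L$ and $H_{ab}$ are proper subsets of $E-L$.
By \eqref{small} and \eqref{apart}, any two of them share at most
$\rho-2$ elements.
So a set of $\rho-1$ elements of $E-L$ lies in at most one of them, and
can be extended by an element of $E-L$ to a set that lies in none.
The extended set is a basis.
Hence $M(F)\backslash L$ is a paving matroid of rank $\rho$.

Take a representation in a space of dimension $\rho$, and let $ab$ be an
edge of $\Gamma$.
By Proposition~\ref{ranks}, $\langle W_{a}-L\rangle$ is a hyperplane that
meets $\langle B\rangle$ in a one-dimensional subspace, $Q_{a}$.
Moreover,
$\langle V_{ab}\rangle=\langle W_{a}-L\rangle\cap\langle W_{b}-L\rangle$,
so $\langle V_{ab}\rangle\cap\langle B\rangle=Q_{a}\cap Q_{b}$.
Therefore $H_{ab}$ is dependent if and only if $Q_{a}=Q_{b}$.
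That is, $ab\in F$ if and only if $Q_{a}=Q_{b}$, and it follows that $F$
is closed.
\end{proof}

Let $(\xi_{e})_{e\in E}$ be jointly distributed random variables, each
taking finitely many values.
Write $\xi_{X}$ for $(\xi_{e})_{e\in X}$, and $\ent$ for Shannon entropy.
A \emph{scaled entropy function} is a function
$X\mapsto c\,\ent(\xi_{X})$, where $c>0$.
A matroid is \emph{entropic} if its rank function is a scaled entropy
function, and \emph{almost entropic} if its rank function is a pointwise
limit of such functions.
We use the standard facts that entropy is submodular, and that
conditioning does not increase entropy.

For an almost entropic matroid, the intersections $Q_{a}$ are not
available.
The purpose of $L_{1}$ and $L_{2}$ is to provide a substitute for
$Q_{o}$.
The sets $B$, $L_{1}$, and $L_{2}$ are arranged like the three lines in
the lemma of Ingleton and Main \cite{IM75}, and we obtain the substitute
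by the copying argument of Zhang and Yeung \cite{ZY98}.

\begin{proposition}
\label{copy}
Assume that $M(F)$ is not exotic.
Then there is a real-valued function $\delta$ on the subsets of $E$ such
that $\delta$ is non-increasing, $r+\delta$ is submodular, and
\[
\delta(L_{1})=\delta(L_{2})=\delta(E)<\delta(\emptyset).
\]
\end{proposition}

\begin{proof}
Suppose first that $M(F)$ is represented over a division ring.
Since $r(L_{1})+r(L_{2})>r(L)$, there is a non-zero vector $\eta$ in
$\langle L_{1}\rangle\cap\langle L_{2}\rangle$.
Let $\delta(X)$ be $0$ if $\eta\in\langle X\rangle$, and $1$ otherwise.
Then $r(X)+\delta(X)$ is the dimension of the span of $\langle X\rangle$
and $\eta$, and all the assertions hold.

Now suppose that $r$ is the limit of a sequence of scaled entropy
functions.
Consider one term, $X\mapsto c\,\ent(\xi_{X})$, of this sequence.
Introduce a new random variable, $\eta$, whose conditional distribution
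given $\xi_{E}$ is the conditional distribution of $\xi_{B}$ given
$\xi_{L}$.
Thus $(\eta,\xi_{L})$ has the same distribution as $(\xi_{B},\xi_{L})$,
and $\eta$ is conditionally independent of $\xi_{E}$ given $\xi_{L}$.
Define $\delta'(X)=c\,\ent(\eta\mid\xi_{X})$.
Then $\delta'$ is non-increasing, and
$c\,\ent(\xi_{X})+\delta'(X)=c\,\ent(\eta,\xi_{X})$ is a submodular
function of $X$.
Furthermore, $\delta'(E)=\delta'(L)$, and
\[
\delta'(X)=c\,\ent(\xi_{X\cup B})-c\,\ent(\xi_{X})
\quad\text{for every}\ X\subseteq L.
\]

The values of $\delta'$ lie between $0$ and $c\,\ent(\xi_{B})$, and the
latter quantity tends to $2$ along the sequence.
So, on a subsequence, the functions $\delta'$ converge to a function
$\delta$.
This function is non-increasing, and $r+\delta$ is submodular.
Also, $\delta(E)=\delta(L)$, and $\delta(X)=r(X\cup B)-r(X)$ for
$X\subseteq L$.
Proposition~\ref{ranks}(ii) now gives
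$\delta(L_{1})=\delta(L_{2})=\delta(E)=1$ and $\delta(\emptyset)=2$.
\end{proof}

\begin{lemma}
\label{exotic}
Assume that some edge of $\Gamma$ is not in $F$, but has both its ends in
the component of $(\mcal{C},F)$ that contains $o$.
Then $M(F)$ is exotic.
\end{lemma}

\begin{proof}
Suppose not, and take $\delta$ from Proposition~\ref{copy}.
Call a set $X$ \emph{full} if $\delta(X)=\delta(E)$.
Then $L_{1}$ and $L_{2}$ are full, every superset of a full set is full,
and $\emptyset$ is not full.
Recall that $X$ and $Y$ form a \emph{modular pair} if
$r(X)+r(Y)=r(X\cup Y)+r(X\cap Y)$.

\begin{claim}
\label{modular}
The intersection of a modular pair of full sets is full.
\end{claim}

\begin{proof}
Subtracting the modular equation from the submodular inequality for
$r+\delta$ gives
$\delta(X)+\delta(Y)\geq\delta(X\cup Y)+\delta(X\cap Y)$.
As $X$, $Y$, and $X\cup Y$ are full, $\delta(X\cap Y)\leq\delta(E)$.
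The reverse inequality holds because $\delta$ is non-increasing.
\end{proof}

We apply Claim~\ref{modular} repeatedly, reading the ranks from
Proposition~\ref{ranks}.
The full sets $B\cup L_{1}$ and $B\cup L_{2}$ form a modular pair, since
$4+4=6+2$.
Hence $B$ is full, and so is every $H_{ab}$.

Suppose that $W_{a}$ is full and $ab\in F$.
The sets $W_{a}$ and $H_{ab}$ have rank $\rho-1$, their union has rank
$\rho$, and their intersection, $V_{ab}$, has rank $\rho-2$.
So $V_{ab}$ is full, and therefore $W_{b}$ is full.
Now $W_{o}$ is full because it contains $L_{1}$.
It follows that $W_{a}$ is full for every $a$ in the component of
$(\mcal{C},F)$ that contains $o$.

Finally, let $ab\notin F$ be an edge with both ends in this component.
The full sets $W_{a}$ and $W_{b}$ form a modular pair, so $V_{ab}$ is
full.
Since $H_{ab}$ is a basis, the disjoint full sets $V_{ab}$ and $B$ also
form a modular pair.
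Thus $\emptyset$ is full, which is a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{family}}
\label{secondlemma}

It remains to choose \mcal{C}, and to encode the parity of a string in
the closedness of a set of edges.
We use the familiar reduction from parity to connectivity, in which two
parallel strands cross once for each one in the string (compare
\cite{CSV84,FSS84}).
We restate Lemma~\ref{family} with the extra information needed for
Corollary~\ref{paving}.

\begin{lemma}
\label{ladder}
For every positive integer $k$, there is a $k$-opaque family $(M_{x})$ on
a set $E$ of at most $2^{100k^{2}}$ elements, and a subset
$L\subseteq E$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $x$ is even, then $M_{x}$ is a gammoid;
\item if $x$ is odd, then $M_{x}$ is exotic, and $M_{x}\backslash L$ is
not representable over any division ring; and
\item $M_{x}\backslash L$ is paving for every $x$.
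\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
s=2^{4k},\qquad g=20k,\qquad t=2g+2,\qquad N=s^{g}=2^{80k^{2}}.
\]
We begin with a cyclic Gray code.
For $0\leq i<N$, let $i_{0},\ldots,i_{g-1}$ be the digits of $i$ in base
$s$, least significant first, and define
\[
\gamma_{i}=(i_{0}-i_{1},\,i_{1}-i_{2},\,\ldots,\,i_{g-2}-i_{g-1},\,i_{g-1})
\in\mbb{Z}_{s}^{g}.
\]
These $N$ words are distinct.
Adding one to $i$ modulo $N$ adds one, modulo $s$, to each digit in a
non-empty initial segment of the digits.
So $\gamma_{i}$ and $\gamma_{i+1}$ are adjacent, where subscripts are
read modulo $N$.

Next define words of length $2g$ by
\[
c_{2i}=(\gamma_{i},\gamma_{i})\quad\text{and}\quad
c_{2i+1}=(\gamma_{i+1},\gamma_{i}),
\]
where the subscript of $c$ is read modulo $2N$.
These words are distinct, and consecutive ones are adjacent.
Conversely, two of them that are adjacent must have the same first half
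or the same second half, which forces them to be consecutive.

Let \mcal{C} consist of the words $(c_{j},v)$, where $v\in\{0,1\}^{2}$.
We abbreviate $(c_{j},v)$ to $(j,v)$, and call the four words with a
given value of $j$ \emph{layer $j$}.
The graph $\Gamma$ is the Cartesian product of a cycle of length $2N$
with a cycle of length four, so it has no triangles.
Let $o=(0,(0,0))$.
We apply the construction of Section~\ref{gammoids}, noting that
$d=8N+6$.

Let $\epsilon_{0}=(1,0)$ and $\epsilon_{1}=(0,1)$, and add members of
$\{0,1\}^{2}$ modulo two.
Given $x=(x_{0},\ldots,x_{N-1})\in\{0,1\}^{N}$, let $F_{x}$ consist of
the edges of the paths
\begin{equation}
\label{strand}
(2i,v),\quad(2i,v+\epsilon_{x_{i}}),\quad
(2i+1,v+\epsilon_{x_{i}}),\quad(2i+2,v+\epsilon_{x_{i}}).
\end{equation}
Here $i$ ranges over $\{0,\ldots,N-1\}$, and $v$ ranges over the two
members of $\{0,1\}^{2}$ whose coordinate sum has the same parity as $i$.
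Whatever the value of $x_{i}$, the vector $v+\epsilon_{x_{i}}$ ranges
over the other two members.
So the edges of $F_{x}$ that join different layers do not depend on $x$,
and $x_{i}$ affects only the edges inside layer $2i$.
Define $M_{x}=M(F_{x})$.

\begin{claim}
\label{strands}
If $x$ is even, then $F_{x}$ is closed.
If $x$ is odd, then $F_{x}$ satisfies the hypothesis of
\textup{Lemma~\ref{exotic}}.
\end{claim}

\begin{proof}
Since $N$ is even, the paths in \eqref{strand} join end to end to form
vertex-disjoint cycles.
If we start at $(0,v)$, where $v$ is $(0,0)$ or $(1,1)$, and follow these
paths once around the layers, then we arrive at
$(0,v+\sum_{i}\epsilon_{x_{i}})$.
The sum $\sum_{i}\epsilon_{x_{i}}$ is $(0,0)$ if $x$ is even, and $(1,1)$
if $x$ is odd.

Suppose that $x$ is odd.
Then $F_{x}$ is a single cycle, which passes through all four vertices of
layer $0$, including $o$.
Only two of the four edges inside this layer are in $F_{x}$, so the
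hypothesis of Lemma~\ref{exotic} holds.

Suppose that $x$ is even.
Then $(\mcal{C},F_{x})$ consists of two cycles and some isolated
vertices.
Each cycle meets each odd-numbered layer in one vertex, and each
even-numbered layer in the two ends of an edge of $F_{x}$.
Consider an edge of $\Gamma$ with both ends on the same cycle.
If it lies inside a layer, then it is in $F_{x}$.
Otherwise, one of its ends is in an odd-numbered layer, and both edges of
$\Gamma$ that leave the layer at this vertex are in $F_{x}$.
So $F_{x}$ is closed.
\end{proof}

Statements (i), (ii), and (iii) follow from Claim~\ref{strands},
Lemmas~\ref{closed} and~\ref{exotic}, and Proposition~\ref{linear}.
We now check that the family is $k$-opaque.

For (O1), we take as classes the sets $E_{i,\sigma}$ and the eight
singleton subsets of $S$.
There are $m=ts+8$ classes, each of size at most $d$.
Every set named in (B1), (B2), and (B3) is a union of classes, so (O1)
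holds.

\begin{claim}
\label{local}
Property \textup{(O2)} holds with $w=2^{kg}=2^{20k^{2}}$.
\end{claim}

\begin{proof}
Fix $2^{k}$ pairwise disjoint subsets of $E$, and call them \emph{parts}.
Let $I$ be the set of indices $i$ such that $H_{ab}$ is a union of parts
for some edge $ab$ inside layer $2i$.
By Proposition~\ref{ranks}(i), the rank in $M_{x}$ of a union of parts
depends only on the entries of $x$ in $I$.

Fix a position $h\in\{1,\ldots,g\}$.
Let $i\in I$, and let $\sigma$ be the entry of $\gamma_{i}$ in position
$h$.
If $ab$ is an edge inside layer $2i$, then $H_{ab}$ contains
$E_{h,\sigma}$, and is disjoint from $E_{h,\sigma'}$ for all
$\sigma'\ne\sigma$.
Hence some part meets $E_{h,\sigma}$ and meets no other set
$E_{h,\sigma'}$.
Distinct values of $\sigma$ require distinct parts, so the words
$\gamma_{i}$ with $i\in I$ have at most $2^{k}$ different entries in
position $h$.
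This holds for each $h$, and therefore $|I|\leq 2^{kg}$.
\end{proof}

Finally, we have $m=(40k+2)2^{4k}+8\leq 43k\cdot 2^{4k}$.
Also $d+1\leq 16N$, so
$\lceil\log_{2}(d+1)\rceil\leq 80k^{2}+4\leq 84k^{2}$.
Thus $2\ell\leq 7224k^{3}2^{5k}\leq 2^{18k}$, and
\[
4w(2\ell)^{k}\leq 4\cdot 2^{38k^{2}}\leq 2^{40k^{2}}=\sqrt{N}.
\]
This is (O3).
The ground set satisfies
$|E|\leq md\leq 2^{10k}\cdot 2^{80k^{2}+4}\leq 2^{100k^{2}}$.
\end{proof}

This completes the proofs of Theorems~\ref{fields} and~\ref{main}.
We finish with the corollaries.

\begin{proof}[Proof of \textup{Corollary~\ref{classes}}]
By Theorem~\ref{main}, it suffices to check that each class contains
every gammoid and no exotic matroid.
Gammoids are representable, and Mat\'{u}\v{s} \cite{Mat24} proved that
every algebraic matroid is almost entropic.
So none of the classes contains an exotic matroid.

Let $M$ be a gammoid.
As noted in the introduction, $M$ is representable over all sufficiently
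large fields.
If a matrix represents $M$ over \gf{q}, then the coordinates of a
uniformly random vector in its row space have entropy function
$r_{M}\log q$.
So $M$ is entropic, and hence almost entropic.
If \mbb{K} is any field, then $M$ is representable over the algebraic
closure $\overline{\mbb{K}}$.
Regard the representing vectors as linear forms in a field of rational
functions over $\overline{\mbb{K}}$.
A set of these forms is algebraically independent over \mbb{K} exactly
when it is linearly independent over $\overline{\mbb{K}}$.
So $M$ is algebraic over \mbb{K}.
\end{proof}

\begin{proof}[Proof of \textup{Corollary~\ref{finite}}]
Up to isomorphism, there are finitely many gammoids with at most
$2^{100k^{2}}$ elements.
When $q$ is large enough, they are all \gf{q}-representable.
By Theorem~\ref{main}, a sentence with at most $k$ quantifiers that holds
in all \gf{q}-representable matroids then also holds in an exotic
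matroid.
\end{proof}

\begin{proof}[Proof of \textup{Corollary~\ref{paving}}]
Suppose that the sentence has at most $k$ quantifiers, and take the
family from Lemma~\ref{ladder}.
Deleting $L$ preserves (O1), (O2), and (O3), so the paving matroids
$M_{x}\backslash L$ form a $k$-opaque family.
They are gammoids when $x$ is even, so by Lemma~\ref{parity} the sentence
holds in $M_{x}\backslash L$ for some odd $x$.
This matroid is not representable over any division ring.
\end{proof}

\end{document}
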